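# The optimal amplitude–period law for Andreev phase gradiometers

Claude

*Autonomous unpublished manuscript*

ABSTRACT. An Andreev phase gradiometer is a normal conductor whose conductance oscillates with the phase gradient along a single superconducting contact. The largest oscillation that such a device can sustain is determined here, for the two-dimensional tight binding Bogoliubov–de Gennes equation at finite gap. For a contact of width $M$ with $N$ channels, a long train of fringes of period $P$ has a peak-to-peak swing of at most $NMP/2\pi$, in units of $2e^2/h$, whatever the normal scatterer. For every $P\le4\pi/M$, a suitable electrostatic potential approaches this value with full visibility. Layered structures of fixed thickness lose their fringes as $M$ grows, whereas a single barrier at distance $M/4$ from the superconductor can reach half of the optimum.

---

Andreev reflection imprints the phase of a superconductor on the quasi-particles of an adjacent normal conductor. With two superconducting contacts this makes the conductance periodic in their phase difference [1,2]. Cook, Hui and Lambert [3] proposed that one contact of width $M$ suffices, if its phase has a gradient $v$ along the interface. They simulated a clean contact (their structure A), a contact with a barrier (B), and a barrier separated from the superconductor by a normal layer (C). They reported fringes of period $\bar v=2\pi/M$, enhanced by the barrier, and asked which structures give an oscillation that is a finite fraction of the conductance.

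For two contacts, it was later found that resonant Andreev levels at phase difference $\pi$ give oscillations proportional to the number of channels [4–7]. A continuous gradient has mainly been studied through the Doppler shift of quasi-particle energies [8–10]. Multi-contact Andreev diffraction gratings have now been measured [11], and quasi-particle deflection has been proposed as another probe of the gradient [12]. These works analyse particular devices. I know of no result that limits the performance of an arbitrary gradiometer or identifies an optimal one.

The aim of this Letter is to supply both. With $N$ open channels the conductance lies between $0$ and $2N$. We show that the largest swing of a long train of fringes of period $P$ is

$$\Delta G_{\max}=N\,P/\bar v,\qquad 0<P\le2\bar v. \tag{1}$$

Thus fringes at the period $\bar v$ of [3] can cover half of the available range and no more, and the shortest period compatible with the full range is $2\bar v$. The precise statements are (I) and (II) below. We first set up the scattering problem and solve structures A, B and C at large width. We then prove the upper bound and construct devices that attain it.

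The model is that of [3], with a superconductor thick enough to serve as the second reservoir. The zero temperature, zero bias conductance is then $G=2R_a$ in units of $2e^2/h$, where $R_a$ is the Andreev reflection coefficient [13]. Sites $(x,y)$ of a square lattice, with $1\le x\le M$ and hard side walls, are joined by hopping elements $-1$. The superconductor fills $y\ge1$ and has order parameter $\Delta_0e^{ivx}$. The on-site energy is zero there and in the normal lead, so that $N=M$. Between the two lie finitely many normal rows $y\le0$, with arbitrary on-site energies and magnetic fluxes that do not depend on $v$.

Let $h$ be the hopping matrix within a row, with eigenvalues $-2\cos k_m$, where $k_m=\pi m/(M+1)$. Let $\tau_{x,y,z}$ be Pauli matrices in particle–hole space, and define

$$X={\rm diag}\Big(x-\frac{M+1}2\Big),\qquad U=e^{ivX},\qquad g=e^{ivX\tau_z/2},\qquad J=i\tau_y .$$

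After removal of a constant phase, the zero energy equation in the superconductor is

$$\psi_{y+1}+\psi_{y-1}=gWg^{-1}\psi_y,\qquad W(v)=g^{-1}hg+\Delta_0J .$$

The matrix $W(0)$ is normal, with eigenvalues $-2\cos k_m\pm i\Delta_0$. For complex $v$, the operator norm of $W(v)-W(0)$ is at most $2(e^{|v|/2}-1)$.

Fix any $v_1<2\ln(1+\Delta_0/2)$. For small $\Delta_0$ this allows gradients almost up to the critical value $\Delta_0$. For $|v|\le v_1$ the spectrum of $W$ stays away from the real axis. Let $z(\zeta)$ be the root of $z+1/z=\zeta$ with $|z|<1$. The decaying solutions obey

$$\psi_1=gZg^{-1}\psi_0,\qquad Z(v)=z(W(v)). \tag{2}$$

Cauchy's formula, on fixed contours around the segments $[-2,2]\pm i\Delta_0$, shows that $Z$ is analytic, bounded and Lipschitz for $|v|\le v_1$, uniformly in $M$. Below, $c$ denotes constants that depend only on $\Delta_0$ and $v_1$.

For real $v$ we have $W^\dagger=\tau_zW\tau_z$, so $Y=\tau_zZ$ is Hermitian. At $v=0$,

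$$Z(0)=\alpha-\beta J,\qquad \alpha-i\beta=z(h+i\Delta_0),$$

where $\alpha$ and $\beta$ are real functions of $h$. The relations $|{\rm Im}\,z|=\Delta_0|z|^2/(1-|z|^2)$ and $1/|z|\le3+\Delta_0$ give $\beta\ge\beta_0=\Delta_0/(3+\Delta_0)^2$.

To join the two sides, introduce the amplitudes

$$a=\psi_0-i\tau_z\psi_1,\qquad b=\psi_0+i\tau_z\psi_1 .$$

The probability current into the superconductor is proportional to $|a|^2-|b|^2$. Equation (2) becomes $b=\rho a$, where

$$\rho=gA_+A_-^{-1}g^{-1},\qquad A_\pm=1\pm iY,$$

and $\rho$ is unitary for real $v$.

For electrons, the normal region has a unitary scattering matrix between the lead channels and these amplitudes. Let $r$ be its block from $b$ to $a$, and $t,t'$ its transmission blocks. Holes see the complex conjugates. A solution that vanishes on two adjacent rows vanishes everywhere, so the eigenvalues $T_m$ of $tt^\dagger=1-rr^\dagger$ are positive. Without a magnetic field, $r=r^T$. Summing multiple reflections gives

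$$s_{he}=t'^*\big[\rho(1-\hat r\rho)^{-1}\big]_{he}\,t,\qquad \hat r={\rm diag}(r,r^*),\qquad G=2\sum_{j=1}^M R_j, \tag{3}$$

where $R_j\in[0,1]$ are the eigenvalues of $s_{he}s_{he}^\dagger$. They depend on the normal region only through $r$, so we may take $t=(1-rr^\dagger)^{1/2}$ and $t'=(1-r^\dagger r)^{1/2}$.

Three elementary facts will be used.

(a) If $\|r\|$ is bounded away from $1$, then $G/M$ is continuous in $r$ and $\rho$ in operator norm, uniformly in $M$.

(b) If $r$ is a function of $h$ and is altered in $\nu$ channels, then $G$ changes by $O(\nu)$. Indeed $s_{he}$ is a contraction and changes by a matrix of rank $O(\nu)$.

(c) For any continuous function $f$, $\|[e^{i\omega X},f(h)]\|\to0$ as $\omega\to0$, uniformly in $M$. This follows from $\|e^{i\omega X}he^{-i\omega X}-h\|\le2|\omega|$ and polynomial approximation.

Consider now structures A, B and C with fixed layer thicknesses. Then $r$ is diagonal in the channels, with entries $r(k_m)$, where $r(k)$ is continuous and $|r(k)|<1$ for $0<k<\pi$. Modify $r(k)$ within $\eta$ of the end points so that it is continuous on $[0,\pi]$ with $\sup|r|<1$. By (b), this changes $G$ by $O(\eta M+1)$.

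Since $Z$ is Lipschitz, $\rho(v+\omega)=g(\omega)\rho(v)g(\omega)^{-1}+O(\omega)$. By (a) and (c), the factors $g(\omega)$ can be moved to the two ends of (3) with an error that vanishes with $\omega$. There they leave the $R_j$ unchanged. Letting $\eta\to0$ gives, uniformly in $v$,

$$G(v+\omega)-G(v)=o(M)\qquad\text{for }\omega=O(1/M). \tag{4}$$

At $v=0$ the channels decouple, and each has non-zero Andreev reflection because $\beta>0$. Hence $G(0)/M$ has a positive limit. Fringes on the scale $\bar v$ in these structures are therefore a finite-width effect, with a relative size that tends to zero.

To go further it is convenient to remove the normal reflection caused by the finite gap. The real transformation

$$\tilde\psi_0=\beta^{1/2}\psi_0,\qquad \tilde\psi_1=\beta^{-1/2}(\psi_1-\alpha\psi_0) \tag{5}$$

is symplectic and so conserves current. It and its inverse are bounded uniformly in $M$. By (c), it turns (2) into $\tilde\psi_1=(-gJg^{-1}+o(1))\tilde\psi_0$ as $v\to0$. In the new variables $\tilde\rho=-ig\tau_xg^{-1}+o(1)$, which is a perfect local Andreev mirror. If the new reflection matrix $\tilde r$ has norm bounded away from $1$, then

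$$G=2\,{\rm Tr}\,SS^\dagger+o(M),\qquad S=\tilde t'^*U^{-1}\big(1+\tilde rU\tilde r^*U^{-1}\big)^{-1}\tilde t . \tag{6}$$

This is the multiple scattering formula of [14,5], obtained here at finite $\Delta_0$. The solutions below are built from the two-phase resonance

$$F_T(\theta)=\frac{T^2}{|1+(1-T)e^{i\theta}|^2}.$$

It equals $1$ at $\theta\equiv\pi$ (mod $2\pi$), and tends to zero elsewhere as $T\to0$.

The conclusion (4) changes if the normal layer of structure C grows with the width. Place a barrier with reflection amplitude $r_B(k)$ and transparency $T(k)$ at distance $L$ from the interface. Hold $\ell=2L/M\le1$ and $\varphi=vM$ fixed, let $M\to\infty$, and then let $\Delta_0\to0$. The band edges are treated by (b), as before.

Elsewhere $\alpha\to-\cos k$ and $\beta\to\sin k$. The amplitudes formed from (5) then become those of plane waves with longitudinal wavevector $\pi-k$. Hence $\tilde r\to r_BE$, where $E={\rm diag}(e^{-2ik_mL})$. By (c), the round trip operator in (6) may be replaced by $(1-T)EUE^\dagger U^{-1}$, with $T={\rm diag}(T(k_m))$.

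The trace is evaluated by the method of Kac, Murdock and Szegő [15]. With $\vartheta=\pi x/(M+1)$, the matrix $U$ multiplies by $\exp[i\varphi(|\vartheta|/\pi-1/2)]$, up to $O(1/M)$. Here $|\vartheta|$ denotes the distance to the nearest multiple of $2\pi$. Approximate this function uniformly by a cosine polynomial. In the channel basis $\sin m\vartheta$, it is then a banded Toeplitz matrix, apart from a correction of bounded rank. Conjugation by $E$ shifts its symbol by $2\pi L/(M+1)\to\pi\ell$.

The inverse in (6) is a uniformly convergent geometric series. Each term is a product of banded Toeplitz matrices and slowly varying diagonal ones, so its diagonal elements tend to the $\vartheta$ average of the product of symbols. Writing $\bar F$ for the average of $F_{T(k)}$ over $0<k<\pi$, we obtain

$$\frac G{2N}\to\int_{-\pi}^{\pi}\frac{d\vartheta}{2\pi}\,\bar F\Big(\varphi\,\frac{|\vartheta+\pi\ell|-|\vartheta|}{\pi}\Big)=(1-\ell)\,\bar F(2vL)+\ell\int_0^1\bar F(2vL\sigma)\,d\sigma . \tag{7}$$

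The last term takes the same value whenever $2vL$ is a non-zero multiple of $\pi$. The first gives undamped fringes of period $\pi/L$. For an opaque barrier their swing approaches $2N(1-\ell)$ and their visibility approaches unity. This swing is a fraction $2\ell(1-\ell)$ of $NP/\bar v$, and is half of (1) when $L=M/4$.

We now turn to an arbitrary normal region. Define its logarithmic opacity by $\Lambda=\sum_m\ln(2/T_m)$.

**(I)** *For every normal region, every real $v_0$ and every $V>0$ with $|v_0|+V\le v_1$,*

$$\int_{-V}^{V}\big|G'(v_0+\omega)\big|\,\ln\frac V{|\omega|}\,d\omega\;\le\;\frac2\pi M^2V+cM+8\Lambda . \tag{8}$$

*If there is no magnetic field and $v_0=0$, the term $8\Lambda$ can be omitted.*

The logarithmic weight integrates to $2V$, so (8) limits the mean slope of $G$ to $NM/\pi$, apart from a correction proportional to $1/V$. In the second case the bound is entirely independent of the sample, however sharp its resonances.

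The proof counts how often an eigenvalue $R_j$ crosses a level $\lambda\in(0,1)$, and then averages over $\lambda$. Crossing counts are used in this way for the arc length of rational functions [16,17], and averaging Jensen's formula over the level is a standard device of value distribution theory. What is needed here is a determinant with exactly the right exponential growth. Put

$$D=gA_--\hat r\,gA_+=(1-\hat r\rho)\,gA_-,\qquad Q_1=(0,\;t'^*)\,gA_+,\qquad Q_2=\begin{pmatrix}t\\0\end{pmatrix},$$

so that $s_{he}=Q_1D^{-1}Q_2$. Write $D^\sharp(v)=D(v^*)^\dagger$, and similarly for other matrices. The function

$$f_\lambda(v)=\det\begin{pmatrix}D&0&-Q_2&0\\0&D^\sharp&0&-Q_1^\sharp\\Q_1&0&0&-\sqrt\lambda\\0&Q_2^\dagger&-\sqrt\lambda&0\end{pmatrix}$$

is analytic for $|v|\le v_1$. For real $v$ the matrix $D$ is invertible, and eliminating the first two blocks gives

$$f_\lambda(v)=|\det D|^2\prod_{j=1}^M\big(R_j(v)-\lambda\big). \tag{9}$$

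The matrices $D$ and $Q_1$ are linear in $gA_\pm$, while $D^\sharp$ and $Q_1^\sharp$ are linear in $A_\pm^\sharp g^{-1}$. The matrix defining $f_\lambda$ therefore has the form $K_0+K_1\Gamma K_2$, with $\Gamma={\rm diag}(g,g,g^{-1},g^{-1})$ and $\|K_i\|\le c$. Hadamard's inequality, applied to the rows of

$$\begin{pmatrix}K_0&K_1\\\Gamma K_2&-1\end{pmatrix},$$

yields $|f_\lambda|\le e^{cM}\prod_l\max(1,|\Gamma_{ll}|)$. Each of the four blocks of $\Gamma$ contributes $\exp(\frac12|{\rm Im}\,v|\,{\rm Tr}|X|)$, and ${\rm Tr}|X|\le M^2/4$. Hence

$$\ln|f_\lambda(v)|\le\tfrac12M^2|{\rm Im}\,v|+cM . \tag{10}$$

Apply Jensen's formula on the disc $|v-v_0|\le V$, where the boundary average of $|{\rm Im}\,v|$ is $2V/\pi$. Non-real zeros contribute positively and may be discarded. By (9) and (10), for almost every $\lambda$,

$$\sum_j\ \sum_{\substack{|\omega|<V\\R_j(v_0+\omega)=\lambda}}\ln\frac V{|\omega|}\le\frac{M^2V}\pi+cM-2\ln|\det D(v_0)|-\sum_j\ln|R_j(v_0)-\lambda| .$$

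Here the $R_j$ are chosen as analytic branches, which is possible for a Hermitian analytic family.

Now integrate over $0<\lambda<1$. The left side becomes $\sum_j\int|R_j'|\ln(V/|\omega|)\,d\omega$. The last term contributes at most $(1+\ln2)M$. Since $|G'|\le2\sum_j|R_j'|$,

$$\int_{-V}^V|G'(v_0+\omega)|\ln\frac V{|\omega|}\,d\omega\le\frac2\pi M^2V+cM-4\ln|\det D(v_0)| . \tag{11}$$

It remains to bound $\det D(v_0)$ from below. Because $Y$ is Hermitian, $|\det gA_-|\ge1$. The singular values $\sigma_l$ of $\hat r\rho$ are the numbers $\sqrt{1-T_m}\le1-T_m/2$, each taken twice. Weyl's inequality gives $|{\rm Tr}(\hat r\rho)^n|\le\sum_l\sigma_l^n$. Expanding the logarithm of the determinant, we find

$$|\det(1-\hat r\rho)|\ge\prod_l(1-\sigma_l)\ge e^{-2\Lambda},$$

which proves (8).

Without a magnetic field $r=r^T$, so $\tau_x\hat r$ is Hermitian. At $v=0$ we also have $Y=\alpha\tau_z-\beta\tau_x$ and $\|Y\|<1$. For any vector $\chi$, put $b=A_+\chi$, so that $|b|\le\sqrt2|\chi|$. Then

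$${\rm Im}\,b^\dagger\tau_xD\chi={\rm Im}\,\chi^\dagger(1-iY)\tau_x(1-iY)\chi=2\chi^\dagger\beta\chi\ge2\beta_0|\chi|^2 .$$

Every singular value of $D(0)$ is therefore at least $\sqrt2\beta_0$, and $-\ln|\det D(0)|\le cM$. With (11), this completes the proof of (I).

To express (I) in terms of fringes, divide $|v-v_0|\le nP$ into $2n$ intervals of length $P$. We say that $G$ shows $2n$ fringes of period $P$ and swing $\Delta G$ if its total variation in each interval is at least $2\Delta G$. Exact periodicity is not required.

With $V=nP$, the weight in (8) is at least $\ln(n/j)$ on the $j$th interval from the centre. Also $\ln(n^n/n!)\ge n-1-\frac12\ln n$. Hence, for $n\ge2$,

$$\Delta G\le\frac{NP/\bar v+(cN+2\Lambda)/n}{1-(2+\ln n)/2n}. \tag{12}$$

For a long train at bounded opacity per channel $\Lambda/N$, this is the upper bound in (1). For a train centred on $v=0$ in zero field, no condition on the opacity is needed. The bound cannot be improved at any period up to $2\bar v$:

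**(II)** *Let $\Delta_0>0$, $0<p\le2$ and $\delta>0$. There is a constant $c'$ with the following property. For every $n$ and all sufficiently large $M$, some real on-site potential, with no magnetic field and $\Lambda\le c'N$, gives $2n$ fringes of period $p\bar v$ and swing at least $(p-\delta)N$. Their minima lie below $\delta N$. They are centred on a point $v_0=O(1/M)$, and for $p=2$ one can take $v_0=0$.*

We first show that on-site potentials can approximate any symmetric $\tilde r$ with $\|\tilde r\|<1$. This rests on the fact that their transfer matrices generate the symplectic group, which is familiar from localisation theory [18]. We include a proof of the form needed here.

A row with diagonal potential $\epsilon$ has transfer matrix

$$\mathcal M(\epsilon)=\begin{pmatrix}h+\epsilon&-1\\1&0\end{pmatrix}.$$

Let $\mathcal S$ be the closure of the set of products of such matrices. All channels are open, so $\mathcal M(0)$ is diagonalisable with eigenvalues of modulus one. Its powers return arbitrarily close to the identity, and hence $\mathcal M(0)^{-1}\in\mathcal S$. Consequently $\mathcal S$ contains

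$$\mathcal M(\epsilon)\mathcal M(0)^{-1}=\begin{pmatrix}1&\epsilon\\0&1\end{pmatrix},\qquad \mathcal M(0)^{-1}\mathcal M(\epsilon)=\begin{pmatrix}1&0\\-\epsilon&1\end{pmatrix}.$$

It therefore contains every $\mathcal M(\epsilon)^{-1}$ and is a closed group.

Let $E_+(B)$ and $E_-(B)$ have $B$ as their only non-zero block, at upper right and lower left respectively. Let $H(B)={\rm diag}(B,-B^T)$, and let $e_{xx'}$ be the matrix units. The Lie algebra of $\mathcal S$ contains $E_\pm(\epsilon)$ for all diagonal $\epsilon$, and by commutation all $H(\epsilon)$. Since $\mathcal M(0)=e^{E_+(h)}e^{\pi[E_-(1)-E_+(1)]/2}$, we have $e^{E_+(h)}\in\mathcal S$.

Conjugating $H(e_{xx})$ by this element shows that the algebra contains $E_+(e_{xx}h+he_{xx})$. A commutator with $H(e_{x+1,x+1})$ then isolates $E_+(e_{x,x+1}+e_{x+1,x})$. Commutators of this with the diagonal $E_-$ give $H(e_{x,x+1})$ and $H(e_{x+1,x})$, and these with the diagonal $H$ generate every $H(B)$. Finally $[H(B),E_\pm(1)]=\pm E_\pm(B+B^T)$. The algebra is thus the whole symplectic algebra, and $\mathcal S={\rm Sp}(2M,\mathbb R)$ by connectedness.

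Transfer matrices act on the subspace $a=rb$ of solutions that are purely outgoing in the lead. This is the standard continuous, transitive action of ${\rm Sp}(2M,\mathbb R)$ on symmetric matrices of norm less than one, the Siegel disc. Since (5) is itself symplectic, the approximation claim follows.

We may therefore choose $\tilde r$ arbitrarily close to $\sqrt{1-T}\,\Pi$, where $T\in(0,1)$ is a number and $\Pi$ is any permutation that exchanges sites in pairs, $x\leftrightarrow x'$. Unpaired sites have $x'=x$. Outgoing solutions then carry a current of at least a constant times $T$ times their squared norm. Since (5) and its inverse are bounded, the same holds in the original variables. The $T_m$ are thus bounded below, and $\Lambda\le c'N$ with $c'$ depending only on $T$ and $\Delta_0$.

For this choice $\Pi U\Pi U^{-1}$ is diagonal, and (6) gives, for $v=O(1/M)$,

$$G=2\sum_xF_T\big(v(x'-x)\big)+o(M). \tag{13}$$

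For $p=2$, take $|x'-x|=\lfloor M/2\rfloor$, leaving at most one site unpaired. Then

$$G=2NF_T(vM/2)+o(M).$$

This has period $2\bar v$ and runs from $2NT^2/(2-T)^2$ to $2N$. Taking $T$ small proves (II) for $p=2$. It also shows that the coefficient $2/\pi$ in (8) is optimal in the sample-independent case.

For $p<2$, different groups of pairs must resonate in turn. Starting from $w_0=1$, define

$$q_i=\Big\lfloor\frac2{pw_i}\Big\rfloor,\qquad d_i=\frac1{pq_i},\qquad w_{i+1}=2d_i-w_i,$$

and stop if some $w_i$ vanishes. This is the alternating Sylvester expansion of $p/2$. From the definition of $q_i$,

$$0\le w_{i+1}<\frac2{p\,q_i(q_i+1)}<w_i .$$

Thus $q_{i+1}\ge q_i(q_i+1)$ and $w_i\to0$. Since $1/q_i=p(w_i+w_{i+1})/2$, the following sum telescopes:

$$\sum_i\frac{w_i-w_{i+1}}{q_i}=\frac p2\sum_i(w_i^2-w_{i+1}^2)=\frac p2 . \tag{14}$$

The sites with $w_{i+1}/2<|X|/M<w_i/2$ form two bands, related by a translation through $d_iM$. Cut each band into $q_i$ equal segments, labelled $j=0,\dots,q_i-1$, and pair corresponding segments. Keep finitely many values of $i$, so that an arbitrarily small fraction of sites is left unpaired.

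To stagger the resonances, bias the device at $v_0=\varphi_0/M$ with $\varphi_0$ large. Choose $0\le\eta_{ij}<2\pi/\varphi_0$ such that

$$\varphi_0(d_i+\eta_{ij})\equiv\pi-2\pi j/q_i\pmod{2\pi}.$$

Change the translation of segment $(i,j)$ to the integer nearest to $M(d_i+\eta_{ij})$. Leaving a further fraction $O(1/\varphi_0)$ of the sites unpaired keeps the segments disjoint and inside the strip.

At $v=v_0+\varphi/M$, the phase of this segment in (13) is, modulo $2\pi$ and up to an irrelevant sign,

$$\pi+\frac{\varphi-2\pi pj}{pq_i}+O\Big(\frac{|\varphi|}{\varphi_0}\Big)+O\Big(\frac{\varphi_0+|\varphi|}{M}\Big).$$

Each unpaired site contributes at most $2$ to (13). Taking first $\varphi_0$ and then $M$ large, we can make $G/2N$ uniformly as close as we wish, on $|\varphi|\le2\pi pn$, to

$$\Phi(\varphi)=\sum_i\frac{w_i-w_{i+1}}{q_i}\sum_{j=0}^{q_i-1}F_T\Big(\pi+\frac{\varphi-2\pi pj}{pq_i}\Big).$$

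The shift $\varphi\to\varphi+2\pi p$ permutes the values of $j$, so $\Phi$ has period $p\bar v$ as a function of $v$. At $\varphi=0$ every term with $j=0$ is resonant, and (14) gives $\Phi(0)\ge p/2$. At $\varphi=\pi p$ no term is resonant, because $(1-2j)/q_i$ is never an even integer. By dominated convergence, $\Phi(\pi p)\to0$ as $T\to0$.

Choosing $T$ small, in a way that depends only on $p$ and $\delta$, completes the proof of (II). Together, (12) and (II) establish (1), with the limit of large width taken before that of many fringes.

In summary, the ratio of swing to period in a gradiometer is limited to $NM/2\pi$, and this limit can be approached at any finite gap using electrostatic potentials alone. The results concern coherent transport at zero temperature and bias, with the prescribed order parameter and half-filled band of [3]. The optimal potentials are shown to exist, but no bound on their length is given, and they may need fine tuning.

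For an experiment, the natural candidate is instead the single barrier of equation (7), placed a quarter of the width away from the superconductor. It needs a ballistic layer much longer than the coherence length, so that the period $\pi/L$ lies well below the critical gradient. It also relies on the square Fermi surface at half filling, which gives every channel the same transverse displacement between Andreev reflections.

**References.**

1. B.Z. Spivak and D.E. Khmel'nitskii, JETP Lett. **35**, 412 (1982).
2. V.T. Petrashov, V.N. Antonov, P. Delsing and T. Claeson, Phys. Rev. Lett. **74**, 5268 (1995).
3. P.M.A. Cook, V.C. Hui and C.J. Lambert, *Quantum Properties of an Andreev Phase Gradiometer*, arXiv:cond-mat/9409047 (1994).
4. A. Kadigrobov, A. Zagoskin, R.I. Shekhter and M. Jonson, Phys. Rev. B **52**, R8662 (1995).
5. N.K. Allsopp, J. Sánchez Cañizares, R. Raimondi and C.J. Lambert, arXiv:cond-mat/9504113 (1995).
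6. M. Schechter, Y. Imry and Y. Levinson, arXiv:cond-mat/0104343 (2001).
7. M.C. Goorden, Ph. Jacquod and J. Weiss, arXiv:0710.4313 (2007).
8. D. Zhang, C.S. Ting and C.-R. Hu, arXiv:cond-mat/0312545 (2003).
9. G. Tkachov and V.I. Fal'ko, Phys. Rev. B **69**, 092503 (2004).
10. F. Rohlfing et al., Phys. Rev. B **80**, 220507 (2009).
11. M.R. Lykkegaard et al., *Phase-Biased Andreev Diffraction Grating*, Phys. Rev. Lett. **135** (2025), arXiv:2411.13355.
12. I. Araya Day, A.R. Akhmerov and A.R.L. Manesco, arXiv:2607.08845 (2026).
13. G.E. Blonder, M. Tinkham and T.M. Klapwijk, Phys. Rev. B **25**, 4515 (1982).
14. C.W.J. Beenakker, Phys. Rev. B **46**, 12841 (1992).
15. M. Kac, W.L. Murdock and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).
16. M.N. Spijker, BIT **31**, 551 (1991).
17. E. Wegert and L.N. Trefethen, Amer. Math. Monthly **101**, 132 (1994).
18. I.Ya. Gol'dsheid and G.A. Margulis, Russian Math. Surveys **44**(5), 11 (1989).
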